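# The low temperature law of Hawking radiation from Kerr black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the total Hawking emission of a Kerr black hole approaches its zero temperature limit, for massless fields of spin $0\le s\le2$. No low frequency approximation is made, and all multipoles are summed. At fixed mass, the fluxes of particles, energy and angular momentum converge to finite positive values and obey $F(T)=F(0)-T\,G(\ln T)+o(T)$. We derive $G$ explicitly and prove that it lies between two positive constants. A slightly heated black hole therefore radiates less than it does in the extremal limit. The function $G$ is almost periodic, and its mean value is a sum of elementary terms. For integer spin we prove that it is not constant, so that the fluxes have no derivative at $T=0$. The linear terms cancel in the rate at which the black hole leaves extremality.

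---

That a rotating black hole emits particles was anticipated before its temperature was known. Zel'dovich and Starobinsky found that it amplifies certain waves [1,2,3], and Unruh derived the associated spontaneous emission [4]. Hawking then obtained the complete spectrum [5]. For a massless field of spin $s\in\{0,\frac12,1,\frac32,2\}$, the average number of particles in a mode is

$$N_{lm}(\omega)=\frac{\Gamma_{lm}(\omega)}{e^{(\omega-m\Omega)/T}-\eta},\qquad \eta=(-1)^{2s},\tag{1}$$

where $\Gamma_{lm}$ is the absorption probability and $\Omega$ is the angular velocity of the horizon. Each helicity carries the fluxes

$$F_f(T)=\frac1{2\pi}\sum_{l,m}\int_0^\infty f\,N_{lm}(\omega)\,d\omega ,\tag{2}$$

with $f=1,\omega,m$ for particle number, energy and angular momentum.

Recently Düztaş argued that (1) extends smoothly to $T=0$ [6]. He evaluated the limit with Page's low frequency absorption probabilities [7], and found spectra which peak at $\omega=m\Omega/2$. More is known about individual modes. Matched expansions near $\omega=m\Omega$, with their logarithmic oscillations, go back to [2,3,8] and were revisited in [9]. Page computed the fluxes numerically [10], and Casals and Longo Micchi computed amplification factors at extremality [11]. The closest recent work is by Rakic. He evaluated the leading, temperature independent Kerr emission rates mode by mode [12], and analysed log-periodic spectra for charged black holes [13]. Log-periodic fluxes also occur for a particle orbiting a nearly extremal black hole [14]. To our knowledge, the first temperature correction to (2) has not been derived, and the sum over multipoles has not been controlled in this limit. We do both here.

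We study the limit of sub-extremal black holes on a fixed background. The state of an exactly extremal black hole, and quantum gravitational corrections, are separate questions. We set $M=1$ and $\sigma=\sqrt{1-a^2}$, so that $T=\sigma/4\pi(1+\sigma)$ and $\Omega=a/2(1+\sigma)$. With $\nu=a\omega$, let $E$ be the eigenvalue of the angular Teukolsky operator

$$-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\Theta^2+4\nu s\cos\theta+s^2,\qquad \Theta=\frac{m+s\cos\theta}{\sin\theta}-\nu\sin\theta,\tag{3}$$

which equals $l(l+1)$ at $\nu=0$. For $m\ge0$ define

$$\delta^2=m^2-\tfrac14-E\big|_{\nu=m/2}.\tag{4}$$

We call a mode *principal* if $\delta^2>0$. For such a mode we take $\delta>0$ and put

$$\bar n=\frac{\sinh2\pi\delta}{\sinh2\pi m},\qquad \mu=\frac1{2\pi}\ln\frac{e^{2\pi m}\cosh2\pi\delta+\eta}{\sinh2\pi m}.\tag{5}$$

Our result is that, for each of the five spins and each $f$, the limit $F_f(0)$ exists, is finite and positive, and

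$$F_f(T)=F_f(0)-T\,G_f(\ln T)+o(T),\qquad 0<\inf G_f\le\sup G_f<\infty .\tag{6}$$

The function $G_f$ is given in (34) below. It is almost periodic, with mean value

$$\langle G_f\rangle=\sum_{\rm principal}f_m\,\bar n\,\mu ,\tag{7}$$

where $f_m=1,\,m/2,\,m$ is the value of $f$ at $\omega=m/2$. For integer $s$, $G_f$ is not constant.

The proof has four steps. We express $N_{lm}$ through a real one-dimensional problem, estimate it uniformly in $l$, find its limit near the threshold $\omega=m\Omega$, and integrate over the threshold region. Throughout, $L=l+1$, and $c,C$ are positive constants independent of the mode and of small $\sigma$, unless the mode is said to be fixed.

We begin with an exact expression for the spectrum. Define

$$p=2\omega,\quad \varepsilon=\omega\sigma,\quad \xi=\frac{2\omega-am}{\sigma},\quad k=p+\xi,\quad \gamma=-4\varepsilon\xi=4\omega(am-2\omega).\tag{8}$$

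The exponent in (1) is then $2\pi k$. Put $z=(r-1)/\sigma$, and write the radial Teukolsky function of spin weight $-s$ as $(z-1)^{ik/2}(z+1)^{ip-ik/2}h(z)$. The radial equation becomes

$$(z^2-1)h''+2[(1-s+ip)z+i\xi]h'+[\varepsilon^2(z^2-1)+2\varepsilon(p-is)z+2\varepsilon\xi+ip(1-2s)+s^2-s-E]h=0.\tag{9}$$

The solution which is ingoing at the horizon behaves as

$$h\sim A_{\rm h}(z-1)^{s-ik}\quad(z\to1),\qquad h\sim A_{\rm in}e^{-i\varepsilon z}z^{-1-2ip}+A_{\rm out}e^{i\varepsilon z}z^{2s-1}\quad(z\to\infty).\tag{10}$$

We use the standard flux relations [4,8,15,16]. They express the conservation of the Wronskian of this solution with the conjugate of its Teukolsky–Starobinsky partner, and in our normalisation they read

$$\Gamma_{lm}=\frac{2|A_{\rm h}|^2}{(2\varepsilon)^{2s+1}|A_{\rm in}|^2}\prod_{j=-s}^{s}(k+ij)=1-\frac{\mathcal C\,|A_{\rm out}|^2}{(2\varepsilon)^{4s}|A_{\rm in}|^2}.\tag{11}$$

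With $\alpha=\nu(m-\nu)$, the Teukolsky–Starobinsky constant $\mathcal C$ is

$$\begin{aligned}&\mathcal C_0=1,\qquad \mathcal C_{1/2}=E+\tfrac14,\qquad \mathcal C_1=E^2+4\alpha,\\ &\mathcal C_{3/2}=(E+\tfrac14)(E-\tfrac34)^2+16\alpha(E-\tfrac34)+16\nu^2,\\ &\mathcal C_2=(E^2+4\alpha)[(E-2)^2+36\alpha]+48(2E-1)\nu(2\nu-m)+144\varepsilon^2 .\end{aligned}\tag{12}$$

It is strictly positive. Indeed, the angular identities [8,16] give $\mathcal C=\|\mathcal LS\|^2/\|S\|^2$, with $144\omega^2$ added when $s=2$. Here $S$ is the eigenfunction of (3) and

$$\mathcal L=\sin^s\theta\,\Big[\frac1{\sin\theta}\Big(\partial_\theta+\frac m{\sin\theta}-\nu\sin\theta\Big)\Big]^{2s}\sin^s\theta .$$

An element of the kernel of $\mathcal L$ is $\sin^{-s}\theta\cot^m(\theta/2)e^{-\nu\cos\theta}$ times a polynomial in $\cos\theta$ of degree less than $2s$. Regularity at the poles would require at least $2s$ zeros of this polynomial, so $\mathcal LS\neq0$.

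We now apply the integral transformation which Whiting introduced to prove mode stability [17] (see also [18,19]). For ${\rm Im}\,w>0$ let $\hat h(w)=\int_1^\infty e^{i\varepsilon zw}h(z)\,dz$. Integrating (9) by parts, the boundary terms at $z=1$ cancel by (10), and

$$(w^2-1)\hat h''+2[(1+s-ip)w-ip-s]\hat h'+[\varepsilon^2(w^2-1)+2\varepsilon\xi(w+1)-ip(1+2s)+s^2+s-E]\hat h=0.\tag{13}$$

Thus $\hat h$ extends to real $w\ne\pm1$. The three terms in (10) determine its behaviour at the three singular points:

$$\begin{aligned}\hat h(w)&\sim A_{\rm h}\Gamma(1+s-ik)(-i\varepsilon w)^{-1-s+ik}e^{i\varepsilon w},&&w\to\infty,\\ \hat h(1+it)&=A_{\rm in}\Gamma(-2ip)(\varepsilon t)^{2ip}+{\rm const}+o(1),&&t\downarrow0,\\ \hat h(-1+it)&\sim A_{\rm out}\Gamma(2s)(\varepsilon t)^{-2s},&&t\downarrow0.\end{aligned}\tag{14}$$

For $s=0$ the last expression is replaced by $-A_{\rm out}\ln t$. The first line follows from Watson's lemma on the imaginary axis. It holds in the closed upper half plane, since it describes the recessive solution there.

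The function $Y=(1-w)^{-ip}(-1-w)^s\hat h$ obeys an equation with real coefficients. On $w<-1$ put $w=-1-2y$, $y=e^\tau$ and $u=\sqrt{1+y}\;\overline Y$. Then, with primes denoting $\tau$ derivatives,

$$u''=Vu,\qquad V=\frac{y^2Q}{(1+y)^2},\qquad Q=\frac{s^2}{y^2}+\frac{E+s^2+\frac12}{y}+E+\tfrac14-p^2-\gamma(1+y)-4\varepsilon^2(1+y)^2 .\tag{15}$$

The solution $u$ is outgoing as $y\to\infty$. We normalise it to unit current, ${\rm Im}(\bar uu')=1$. By (14) this means $|A_{\rm h}\Gamma(1+s-ik)|^2e^{-\pi k}=2\varepsilon^{2s+1}$. The product in (11) equals $|\Gamma(1+s-ik)|^2e^{-\pi k}(e^{2\pi k}-\eta)/2\pi$. Hence, dropping the indices $l,m$,

$$N=\frac1{4^s\pi|A_{\rm in}|^2}.\tag{16}$$

Let $u_{\rm r}\sim y^s$ be the real solution regular at $y=0$, and let $W=uu_{\rm r}'-u'u_{\rm r}$. The last line of (14) gives $|W|=(2s)!\,|A_{\rm out}|(2\varepsilon^2)^{-s}$. Substituting this and (16) in the second form of (11), we obtain

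$$\frac1N=e^{2\pi k}-\eta+\Phi,\qquad \Phi=\frac{\pi\,\mathcal C\,|W|^2}{[(2s)!]^2}>0 .\tag{17}$$

This is exact for every frequency, multipole and spin. Moreover (15) remains meaningful at $\varepsilon=0$.

We turn to the uniform estimates. We divide the frequencies into three ranges:

- **I:** $\xi\le0$. Here $m>0$, $p\le m$, $\nu\le m/2$ and $0\le\gamma\le m^2/2$.
- **II:** $\xi>0$ and $k\le L/4$.
- **III:** $\xi>0$ and $k>L/4$.

In III, (17) gives $N\le Ce^{-2\pi k}$ at once. For I and II we need bounds on $E$. The operator (3) differs from its value at $\nu=0$ by $\nu^2\sin^2\theta+2\nu s\cos\theta-2m\nu$, so

$$E\ge l(l+1)-2\nu(|m|+s),\qquad |\partial_\nu E|\le2(\nu+|m|+s).\tag{18}$$

In II this gives $E\ge l(l+1)/2$ and $E+\frac14-p^2\ge L^2/8$. For $0\le\nu\le m/2$ we claim that

$$E\ge-s^2,\qquad\text{and}\qquad E\ge l^2/6\ \text{ for large }l.\tag{19}$$

For the first inequality it suffices to show $\Theta^2+4\nu s\cos\theta+2s^2\ge0$. This is clear unless $X=-\cos\theta>0$ and $\nu>s/2$. In that case $\Theta\sin\theta\ge\nu(1+X^2)-sX\ge0$, and

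$$[\nu(1+X^2)-sX]^2+(1-X^2)(2s^2-4\nu sX)$$

is a quadratic form in $(\nu,s)$ with discriminant $8(X^2-1)^3\le0$. For the second inequality, use (18) when $m\le0.9\,l$. When $m>0.9\,l$, use $E\ge(m/2-s)^2-2ms$, which follows from (3).

By (12) and (19), $\mathcal C\ge E^{2s}/2$ for large $l$. Positivity and compactness cover the remaining modes, so $\mathcal C\ge c$ in I and II.

The following estimates use only that $0<p\le L$, $0\le\varepsilon\le L$, $-s^2\le E\le CL^2$, together with one of two conditions:

- (i) $0\le\gamma\le L^2$ and $\gamma+\varepsilon>0$;
- (ii) $\gamma=-4\varepsilon\xi$ with $\varepsilon>0$, $0<\xi\le L$ and $p^2<E+\frac14$.

Fix a large constant $\Lambda$, and choose $y_0=e^{\tau_0}$ with

$$\Lambda L^2\le\gamma(1+y_0)+4\varepsilon^2(1+y_0)^2\le3\Lambda L^2 .\tag{20}$$

The function $v=\sqrt y\,u$ satisfies $v_{yy}+Pv=0$, where $P=4\varepsilon^2+\gamma/(1+y)+O(L^2/|y|^2)$. On the vertical line $y=y_0+it$, $t\ge0$, this becomes $v_{tt}=Pv$, and $v$ is the decaying solution. For $\varepsilon=0$ we take this as the definition of $u$.

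On that line $|\arg P|\le2\pi/3$ and $|y^2P|\ge c\Lambda L^2|y|/y_0$, while the $j$-th derivative of $P$ is $O(|P|/|y|^j)$. The Liouville–Green error integral $\int|P^{-1/4}(P^{-1/4})_{tt}|\,dt$ is therefore $O(\Lambda^{-1/2})$. Olver's error bound [20, Ch. 6] gives $-v_t/v=\sqrt P\,[1+O(\Lambda^{-1/2})]$. For $U=u'(\tau_0)/u(\tau_0)$ it follows that

$$cL\le{\rm Im}\,U\le|U|\le CL .\tag{21}$$

For two potentials $P,\tilde P$ of this kind, the Riccati equations for $n=-v_t/v$ give $(n-\tilde n)(0)=\int_0^\infty(P-\tilde P)\exp[-\int_0^t(n+\tilde n)]\,dt$. Thus

$$|U-\tilde U|\le Cy_0^2\sup_t|P-\tilde P| .\tag{22}$$

The condition $p^2<E+\frac14$ has not been used so far.

Next, there is a point $\tau_*<\tau_0$ such that $V>0$ to its left, while $V$ is non-positive and decreasing to its right. In case (i) this holds because $Q$ decreases from $+\infty$. In case (ii), $Q$ is positive for $1+y\le\xi/\varepsilon$ and decreases beyond that point.

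On $[\tau_*,\tau_0]$ Sonin's function $|u'|^2-V|u|^2$ has derivative $-V'|u|^2\ge0$. With (21) and the unit current, this gives $|u'|^2\le CL$ and $|u|^2\le CL(1+\tau_0-\tau)^2$ there. The unit current also gives $|{\rm Im}(\bar uW)|=|u_{\rm r}|$ and $|{\rm Im}(\bar u'W)|=|u_{\rm r}'|$. In particular the diagonal Green function $g=uu_{\rm r}/W$ obeys $|g|\le|u|^2$.

For $\tau<\tau_*$ the function $u_{\rm r}$ is positive, increasing and convex, and

$$g(\tau)=u_{\rm r}(\tau)^2\Big[\frac{g(\tau_*)}{u_{\rm r}(\tau_*)^2}+\int_\tau^{\tau_*}u_{\rm r}^{-2}\,d\tau'\Big].$$

So $|g(\tau)|\le|g(\tau_*)|+\tau_*-\tau$. Altogether,

$$|W|^2\ge\frac cL\,u_{\rm r}'(\tau_*)^2,\qquad |g(\tau)|\le CL(1+\tau_0-\tau)^2\quad(\tau\le\tau_0).\tag{23}$$

The first inequality has two consequences.

(a) Let $l$ be large. There is a small $y_1$, independent of $l$, such that $V\ge(s^2+Ey/2)/(1+y)^2\ge s^2$ for $y\le y_1$. Hence $u_{\rm r}\ge y^s$ there, and $V\ge cL^2$ on $y_1/e\le y\le y_1$. Growth across this interval gives $\Phi\ge ce^{cL}$ in I and II.

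(b) Fix the mode, and let $\gamma,\varepsilon\to0$ while $E+\frac14-p^2\ge c$. Then $V\ge c$ on an interval $0\le\tau\le\tau_1$ with $\tau_1\to\infty$. Hence $\Phi\to\infty$ and $N\to0$.

We still have to bound $N$ for the finitely many modes not covered by (a). In II, either $m\ne0$ and $k\ge1/4$, or $m=0$ and (b) applies. In I, (b) applies for $p\le p_0$, with $p_0$ small.

For $p\ge p_0$ we use (16). Near $w=1$ write $Y\sim a_+(w-1)^{ip}+a_-(w-1)^{-ip}$. By (14), $|a_+|\le C|A_{\rm in}|$. On $w>1$ the wave $Y$ has positive current, so $|a_-|<|a_+|$. Continue $Y$ to $y=1$ along a fixed path in the upper half $w$ plane, on which the coefficients of the equation are uniformly bounded. We find $|u|,|u'|\le C|A_{\rm in}|$ at $y=1$. The unit current then forces $|A_{\rm in}|\ge c$.

Combining all cases, we have for every mode and frequency

$$0<N\le C\,e^{-cL-c\max(\xi,0)} .\tag{24}$$

We can now take the limit. For $0<\omega<m/2$, let $\Phi^0$ be the value of $\Phi$ at the same $\omega$ with $a=1$ and $\varepsilon=0$. Suppose $\xi\le-\Lambda L$. The two sets of parameters have the same $p$, and differ by

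$$|\Delta E|\le CL^2\sigma^2,\qquad \frac{|\Delta\gamma|}{\gamma}\le\frac{L\sigma}{|\xi|},\qquad |\Delta\varepsilon^2|=\frac{\gamma^2}{16\xi^2}.$$

The point $1+y_0=\Lambda L^2/\gamma$ satisfies (20) for both sets. Interpolate $E,\gamma,\varepsilon^2$ and $U$ linearly between them. This preserves (i), (20) and (21), and therefore (23). With a dot denoting the derivative along the interpolation, Green's identity gives

$$\Big(\ln\frac W{u(\tau_0)}\Big)^{\displaystyle\cdot}=\int_{-\infty}^{\tau_0}\dot V\,g\,d\tau-\dot U\,g(\tau_0),\qquad |u(\tau_0)|^{-2}={\rm Im}\,U .$$

Here $|\dot V|\le|\Delta E|\,y/(1+y)+|\Delta\gamma|\,y+4\varepsilon^2y^2$. Using (22), (23) and $|\Delta\mathcal C|\le CL^C\sigma^2$, we obtain

$$\Big|\ln\frac{\Phi}{\Phi^0}\Big|\le CL^C\Big[\frac1{\xi^2}+\frac\sigma{|\xi|}+\sigma^2(1+|\ln\gamma|)^3\Big].\tag{25}$$

At fixed $\omega$ the right side vanishes as $\sigma\to0$. So $N$ converges to

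$$N^0=\frac1{\Phi^0-\eta},$$

which is positive and, by (24), at most $Ce^{-cL}$. For $\omega>m/2$ the limit is $N^0=0$. We define $F_f(0)$ by inserting $N^0$ in (2). It is finite and positive, and the next estimate shows that it is the limit of $F_f(T)$.

We have $|N-N^0|=NN^0|e^{2\pi k}+\Phi-\Phi^0|$, with $N\Phi\le1+N$ and $N^0\Phi^0\le1+N^0$. Use (25) for $\xi\le-\Lambda L$ and (24) elsewhere. Absorbing powers of $L$ in the exponential,

$$|f|\,|N-N^0|\le Ce^{-cL}\Big[\frac1{1+\xi^2}+\mathcal R\Big],\qquad \int\mathcal R\,d\xi=O\big(\sigma\ln\sigma^{-1}\big).\tag{26}$$

The term $\mathcal R$ comes from the last two terms of (25). Since $d\omega=\sigma\,d\xi/2$, this already proves $F_f(T)-F_f(0)=O(T)$. It also shows that the coefficient of $T$ comes from bounded $\xi$, and can be computed mode by mode.

Let us then fix the mode and $\xi$, and let $\sigma\to0$. Modes with $m<0$ do not reach bounded $\xi$. If $\delta^2<0$, which includes $m=0$, then $N\to0$ by (b), with $L$ increased to exceed $\xi$ if necessary.

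For $\delta^2\ge0$ put $\lambda=i\delta$. When $y\le\varepsilon^{-1/2}$, $V$ differs by $O(\varepsilon^{1/2}y/(1+y))$ from its limit at $\sigma=0$. The regular solution for the limiting potential is

$$y^s(1+y)^{1/2+im}\,{}_2F_1(\tfrac12+s+im+\lambda,\tfrac12+s+im-\lambda;1+2s;-y).$$

When $\varepsilon^{-1/2}\le y\le y_0$, $V$ differs by $O(\varepsilon^{1/2})$ from $-\delta^2+4\varepsilon\xi y-4\varepsilon^2y^2$. The outgoing solution of unit current for this potential is the Whittaker function

$$e^{\pi\xi/2}(2\varepsilon y)^{-1/2}\,W_{-i\xi,\lambda}(-4i\varepsilon y).$$

By (22) its data at $y_0$ agree with those of $u$, up to a phase, to order $\varepsilon$.

The Volterra kernels of both comparison problems are at most linear in $\tau$, and the relevant intervals have length $O(|\ln\varepsilon|)$. The errors at $y=\varepsilon^{-1/2}$ are therefore $O(\varepsilon^{1/3})$. At that point $u_{\rm r}\simeq\sum_\pm A(\pm\lambda)y^{\pm\lambda}$ and $u\simeq\sum_\pm B(\pm\lambda)y^{\mp\lambda}$, which gives

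$$\begin{gathered}W=2\lambda[A(\lambda)B(\lambda)-A(-\lambda)B(-\lambda)]+o(1),\\ A(\lambda)=\frac{(2s)!\,\Gamma(2\lambda)}{\prod_\pm\Gamma(\frac12+s+\lambda\pm im)},\qquad B(\lambda)=\frac{e^{\pi\xi/2}\,\Gamma(2\lambda)(-4i\varepsilon)^{1/2-\lambda}}{\sqrt{2\varepsilon}\;\Gamma(\frac12+\lambda+i\xi)}.\end{gathered}\tag{27}$$

This is the counterpart for (15) of the matching formula of [2,3,8]. For $\delta=0$ it is understood as a limit. Then $|W|$ grows like $|\ln\varepsilon|$, and again $N\to0$. Only the principal modes survive.

For a principal mode, substituting (4) in (12) shows that the threshold value of $\mathcal C$ is

$$\prod_{j=1/2-s}^{s-1/2}(m+\delta+ij)(m-\delta+ij).$$

Its positivity implies $\delta<m$ for fermions. Define

$$x=e^{2\pi m},\qquad d=e^{2\pi\delta},\qquad q=\frac{x+\eta d}{d(xd+\eta)},\qquad D=\frac{\cosh2\pi m+\eta\cosh2\pi\delta}{2\sinh^22\pi\delta},$$

so that $0<qd<1$. Define also

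$$\begin{gathered}\zeta(\xi)=q\sqrt d\;e^{i\psi}\,\frac{\Gamma(\frac12+i\xi+i\delta)}{\Gamma(\frac12+i\xi-i\delta)},\\ \psi=2\delta\ln(8\pi mT)-4\arg\Gamma(2i\delta)+2\sum_\pm\arg\Gamma(\tfrac12+s+i\delta\pm im).\end{gathered}\tag{28}$$

The reflection formula for the gamma function gives $|\zeta/q|^2=(e^{2\pi\xi}+d)/(e^{2\pi\xi}+d^{-1})$. It turns (27) into $\Phi=D(e^{2\pi\xi}+d^{-1})|1-\zeta/q|^2+o(1)$.

One checks directly that $D(1-q)^2=qx$ and $D(1-q)(d^{-1}-qd)=-\eta q$. With these identities, (17) becomes $1/N=(D/q)(e^{2\pi\xi}+d^{-1})|1-\zeta|^2+o(1)$. Equivalently,

$$N=\frac{\bar n\;{\rm Re}\,H(\xi)}{1+e^{2\pi(\xi+\mu)}}+o(1),\qquad H=\frac{1+\zeta}{1-\zeta}.\tag{29}$$

Here $\bar n=qd/[D(1-q^2d^2)]$ and $e^{2\pi\mu}=d(1-q^2)/(1-q^2d^2)$, which reduce to (5). The average of ${\rm Re}\,H$ over $\psi$ is one. The averaged spectrum thus ends in a Fermi–Dirac edge of height $\bar n$, located at $\omega=m/2-2\pi\mu T$. This holds for bosons as well as fermions.

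Let $\zeta_\infty=q\sqrt d\,e^{i\psi}(i\xi)^{2i\delta}$, with corresponding $H_\infty$. Stirling's formula gives $\zeta=\zeta_\infty[1+O(|\xi|^{-2})]$ for ${\rm Im}\,\xi\le0$. For $\xi<0$, $\zeta_\infty$ depends on $T$ and $\xi$ only through $T|\xi|$. We may therefore compare $N^0$ at a frequency near the threshold with (29) at a large fixed $-\xi$, and use (25). This gives $N^0=\bar n\,{\rm Re}\,H_\infty+o(1)$ as $\omega\uparrow m/2$. For the other modes it gives $N^0\to0$.

Dominated convergence, based on (26), now yields

$$\begin{gathered}F_f(T)=F_f(0)+T\sum_{\rm principal}f_m\,\bar n\,I(\psi)+o(T),\\ I(\psi)={\rm Re}\int_{-\infty}^\infty\Big[\frac{H}{1+e^{2\pi(\xi+\mu)}}-\mathbf 1_{\xi<0}H_\infty\Big]d\xi .\end{gathered}\tag{30}$$

The limiting integrand inherits the bound (26), so the sum converges absolutely and uniformly in $T$.

It remains to evaluate $I$ and find its sign. By the maximum principle $|\zeta|\le qd<1$ in the lower half plane, so $H$ is analytic and bounded there. Put

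$$\Xi=(1+2\delta\partial_\psi)H=H+i\delta(H^2-1).$$

Its counterpart for $H_\infty$ is the total derivative $\partial_\xi(\xi H_\infty)$.

Cut the integral for $I+2\delta I'$ at $\xi=-R$. Deform the path to run down to $-R-iJ$, with $J$ an integer, and then horizontally to the right. Each pole $\xi_j=-\mu-i(j+\frac12)$ which is crossed contributes $i\,\Xi(\xi_j)$. On the new path we may replace $\Xi$ by $\partial_\xi(\xi H_\infty)$, and the Fermi factor by a step at ${\rm Re}\,\xi=-\mu$. As $R\to\infty$ the error is $O(1/J)$, and the endpoint term at $-R$ cancels the subtraction in (30). With $z_j=j+1-i\mu$ and $H_j=H(\xi_j)$, we obtain

$$I+2\delta I'=\lim_{J\to\infty}{\rm Re}\;i\Big[\sum_{j=0}^{J-1}\Xi(\xi_j)-z_{J-1}H_{J-1}-\frac{i\delta}2(H_{J-1}^2-1)\Big].\tag{31}$$

The last two terms are the expansion of $-z_{J-1}H_\infty(-\mu-iJ)$ about $\xi_{J-1}$.

The values $\zeta_j=\zeta(\xi_j)$ are elementary. The definition of $\mu$ gives $q^2d=\sinh\pi(\mu-\delta)/\sinh\pi(\mu+\delta)$, and hence

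$$\zeta_0=\rho e^{i\varphi},\qquad \rho^2=\frac{\mu-\delta}{\mu+\delta},\qquad \zeta_{j+1}=\frac{z_j+i\delta}{z_j-i\delta}\,\zeta_j,\tag{32}$$

where $\varphi=\psi+\sum_\pm\arg\Gamma(1+i\delta\pm i\mu)$.

The recursion is equivalent to $z_j(H_{j+1}-H_j)=i\delta(H_jH_{j+1}-1)$. Write $H_j=(z_j-z_{j-1})H_j$ in (31) and sum by parts. The bracket becomes

$$i\mu H_0+\frac{i\delta}2\Big[H_0^2-1+\sum_{j=0}^{J-2}(H_{j+1}-H_j)^2\Big].$$

The value of $\rho$ implies $2\mu\,{\rm Re}\,H_0=\delta(|H_0|^2+1)$. Therefore $I+2\delta I'=-K(\varphi)$, with

$$K(\varphi)=\delta\,({\rm Re}\,H_0)^2+\frac\delta2\,{\rm Re}\sum_{j\ge0}(H_{j+1}-H_j)^2 .\tag{33}$$

Solving for the periodic function $I$, we arrive at the expansion (6) with

$$G_f(\ln T)=\sum_{\rm principal}f_m\,\bar n\int_0^\infty e^{-t}\,K\big(\varphi(T)-2\delta t\big)\,dt .\tag{34}$$

This is a uniformly convergent sum of periodic functions of $\ln T$. The first term of (33) has mean $\delta(1+\rho^2)/(1-\rho^2)=\mu$, and the second has mean zero. This proves (7).

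To show that $K>0$, put $\beta=\sqrt{\mu^2-\delta^2}=\rho(\mu+\delta)$. From (5),

$$e^{2\pi(\mu-\delta)}=1+\frac{(d^{-1}+\eta x^{-1})^2}{1-x^{-2}}.\tag{35}$$

For bosons $m\ge1$, and $\delta^2\le m^2+15/4$ by (19). For fermions $m\ge\frac12$ and $\delta<m$. In both cases

$$0<d^{-1}+\eta x^{-1}\le1.002,\qquad \sqrt\delta\,(d^{-1}+\eta x^{-1})\le0.175,\qquad (1-x^{-2})^{-1}\le1.002 .$$

Hence $0<\mu-\delta<0.111$ and $2\delta(\mu-\delta)<0.01$, which gives $0<\beta<1/6$.

By (32), $|\zeta_j|\le\rho$ and $|\zeta_{j+1}-\zeta_j|\le2\delta\rho/(j+1)$. Since $2\delta\rho/(1-\rho)\le2\beta$, for $j\le n$ and $n\geq1$ we have

$$\frac{|1-\zeta_0|}{|1-\zeta_j|}\le1+2\beta(1+\ln n).$$

Using ${\rm Re}\,H_0=(1-\rho^2)/|1-\zeta_0|^2$, we deduce

$$|H_n-H_{n-1}|\le\frac{2\beta}n\,[1+2\beta(1+\ln n)]^2\,{\rm Re}\,H_0\le\frac{(4+\ln n)^2}{27\,n}\,{\rm Re}\,H_0 .$$

Comparison with an integral gives $\sum_{n\ge1}(4+\ln n)^4/n^2\le256+824$, and $1080/27^2<3/2$. Thus

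$$\frac\delta4({\rm Re}\,H_0)^2\le K\le\frac{7\delta}4({\rm Re}\,H_0)^2 .\tag{36}$$

Every principal mode therefore contributes a positive periodic function to $G_f$. Such modes exist for every spin. For $l=m\ge s$, the trial function with $\nu=0$ in (3) gives

$$\delta^2\ge\tfrac34m^2-m-\tfrac14+\frac{ms^2}{m+1},$$

which is positive for $m\ge2$. This completes the proof of (6).

Let us show that the oscillations are present. Write $K=\mu+2\,{\rm Re}\sum_{n\ge1}k_ne^{in\varphi}$. Expand $K={\rm Re}[\mu H_0+\frac\delta2(H_0^2-1)+\frac\delta2\sum_j(H_{j+1}-H_j)^2]$ in powers of $\zeta_j$, and use $|\zeta_{j+1}^n-\zeta_j^n|\le2n\delta\rho^n/(j+1)$. This gives

$$|k_1|=\beta>0,\qquad |k_n|\le\rho^n\,[\mu+n\delta+1.1\,(n\delta)^3].\tag{37}$$

So each principal partial wave oscillates, for every spin. For integer spin we can also exclude cancellations in the sum.

Let $m_1\le2$ be the smallest $m$ of a principal mode, and let $\delta_1<2.8$ be the smallest $\delta$ with this $m$. The angular eigenvalues are simple. Any other contribution to the frequency $2\delta_1$ in $\ln T$ is therefore the $n$-th harmonic of a mode with $m>m_1$ and $\delta=\delta_1/n$.

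Equation (35) gives $\beta_1\ge0.11\,e^{-2\pi\delta_1}$. For $n=1$ it gives $\beta\le\beta_1$. For $n\ge2$ we have $\delta<1.4$ and $m\ge2$, so that $\mu-\delta\le1.05/(2\pi d^2)$. Then $\rho^{-2}\ge1+3\pi\delta d^2\ge d^{3/2}$, and

$$\frac{|k_n|\sinh2\pi\delta}{\beta_1\sinh2\pi\delta_1}\le\frac{e^{-\pi\delta_1/2}\,(0.111+1.5\,\delta_1+1.1\,\delta_1^3)}{0.11}<8 .$$

By (18) there are at most $m+1$ principal modes for each $m$. Relative to the chosen mode, all the others together contribute at most

$$8\sum_{j\ge1}(1+j)(3+j)e^{-2\pi j}<0.13 .$$

The integral in (34) multiplies all these terms by the same factor $(1+2i\delta_1)^{-1}$. The Fourier coefficient of $G_f$ at $2\delta_1$ is thus non-zero, and $[F_f(T)-F_f(0)]/T$ has no limit as $T\to0$. For half-integer spin we have not excluded a cancellation between different partial waves.

These results should be compared with the spectra of [6], which vanish at $\omega=m\Omega$. A vanishing edge would leave no term linear in $T$. The difference is that Page's formula requires $M\omega\ll1$, while the threshold lies at $M\omega=m/2$. For $l=m=s=2$ the expression in [6] never exceeds $1/450$. Our trial function gives $\delta^2\ge41/12$ for this mode, and hence $\bar n>1/3$, consistent with the large gravitational amplification found in [3,8]. The low frequency formula therefore cannot be used to locate the peak of the emission.

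We can also refine the observation [6,10] that the radiation drives the black hole away from extremality. In the adiabatic approximation, with $J$ now the angular momentum, $d(M^2-J)/dt=F_m-2MF_\omega$. By (34), $G_m=2G_\omega$ when $M=1$. The linear terms cancel together with their oscillations, leaving

$$\frac{d(M^2-J)}{dt}=\frac1{2\pi}\sum_{l,\,m>0}\int_0^{m/2}(m-2\omega)\,N^0_{lm}(\omega)\,d\omega+o(T).\tag{38}$$

The leading term is finite and strictly positive. The black hole leaves extremality at a rate which does not vanish with its temperature, in accord with cosmic censorship.

In summary, the total Hawking emission of a Kerr black hole is continuous at the zero temperature limit. Each principal mode fills a band which ends in a Fermi–Dirac edge, and the edge recedes in proportion to $T$. All three fluxes lie below their limiting values by an amount of order $T$, which is of order $(1-a/M)^{1/2}$. The coefficient is given by (34) and its mean by (7). For scalars, photons and gravitons it keeps oscillating in $\ln T$ however close the black hole is to extremality.

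**References**

1. Ya. B. Zel'dovich, JETP Lett. **14**, 180 (1971).
2. A. A. Starobinsky, Sov. Phys. JETP **37**, 28 (1973).
3. A. A. Starobinsky, S. M. Churilov, Sov. Phys. JETP **38**, 1 (1974).
4. W. G. Unruh, Phys. Rev. D **10**, 3194 (1974).
5. S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).
6. K. Düztaş, *Hawking radiation at the zero temperature limit*, arXiv:2411.13066.
7. D. N. Page, Phys. Rev. D **13**, 198 (1976).
8. S. A. Teukolsky, W. H. Press, Astrophys. J. **193**, 443 (1974).
9. I. Bredberg, T. Hartman, W. Song, A. Strominger, *Black hole superradiance from Kerr/CFT*, arXiv:0907.3477.
10. D. N. Page, Phys. Rev. D **14**, 3260 (1976).
11. M. Casals, L. F. Longo Micchi, *Spectroscopy of extremal (and near-extremal) Kerr black holes*, arXiv:1901.04586.
12. I. Rakic, *The evaporation of near-extremal black holes through charged particle emission*, arXiv:2512.18895.
13. I. Rakic, *Holographic derivation of black hole emission spectra below the BF bound*, arXiv:2612.37595.
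14. S. E. Gralla, A. P. Porfyriadis, N. Warburton, *Particle on the innermost stable circular orbit of a rapidly spinning black hole*, arXiv:1506.08496.
15. G. F. Torres del Castillo, G. Silva-Ortigoza, Phys. Rev. D **42**, 4082 (1990).
16. M. Casals, R. Teixeira da Costa, *The Teukolsky–Starobinsky constants: facts and fictions*, Class. Quantum Grav. **38**, 165016 (2021).
17. B. F. Whiting, J. Math. Phys. **30**, 1301 (1989).
18. R. Teixeira da Costa, Commun. Math. Phys. **378**, 705 (2020).
19. O. Petersen, A. Vasy, *Dual modes in Kerr spacetimes and the Whiting transform: mode stability revisited*, arXiv:2608.26034.
20. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974).
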